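\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bone}{{\bf 1}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\begin{center}
{\LARGE\bf The Batalin-Vilkovisky Algebra\\[1ex] of Minimal Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\footnotetext{2020 Mathematics Subject Classification. Primary 81T70, 17B68, 17B69.}

\begin{quote}
{\footnotesize
ABSTRACT. A Virasoro minimal model coupled to the Liouville field has BRST
cohomology in every ghost number. We determine the multiplicative structure of
this cohomology for all minimal models. We prove that the product of two
Lian-Zuckerman states is nonzero whenever the fusion rules allow it. We then
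show that the sectors containing these states form a {\it commutative quantum
operator algebra}, and we identify its Batalin-Vilkovisky operator with a
divergence operator.}
\end{quote}

\section{Introduction}

At nonzero momentum, the BRST complex of a string in flat space has cohomology
in just two adjacent ghost numbers. It was therefore a surprise when Lian and
Zuckerman \cite{LZ1}\cite{LZ2} found that the $(p,q)$ minimal model coupled to
two dimensional gravity has physical states in {\it every} ghost number (see
also \cite{BMP}). Their method is homological. It counts the states, but gives
little hold on their operator products.

The BRST cohomology of a conformal commutative quantum operator algebra (CQOA)
of central charge 26 is a Batalin-Vilkovisky (BV) algebra \cite{LZ3}\cite{LZ}.
The guiding example has been the $c=1$ string \cite{W}\cite{WZ}\cite{LZ3}.
Minimal gravity presents two further difficulties. First, its chiral fields are
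intertwining operators, so it is not clear that they form a CQOA. Second, the
states of negative ghost number are given by no convenient formula, so their
products cannot simply be computed.

In this paper we overcome both difficulties. We construct a conformal CQOA
$O_{p,q}$ which contains each sector with nonzero cohomology exactly once, and
we prove that
\begin{equation}\label{main}
H^*(O_{p,q})=R\oplus Ra,\qquad
R=\bC[x,y,w,w^{-1}]/(x^{q-1},y^{p-1}).
\end{equation}
The classes $x,y,w,a$ have ghost numbers $0,0,-1,1$. The BV operator is the
divergence with respect to $dx\,dy\,dw/w$, if $a$ is read as the vector field
\begin{equation}\label{euler}
\cE=p\,x\partial_x+q\,y\partial_y+pq\,w\partial_w .
\end{equation}
Thus the infinite tower of states is produced by one invertible class $w$.

The ring $R$ is familiar to physicists. Kutasov, Martinec and Seiberg
\cite{KMS} studied the ground ring generated by $x,y$ and its action on the
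tachyons. The presentation of $R$ is due to Kanno and Sarmadi \cite{KS}, who
supported it by physical arguments and by computations in examples; see also
\cite{GJJ}\cite{SS}. Alekseev and Bershtein \cite{AB} studied a related ring for
the $(2,3)$ model, with irreducible Liouville modules in place of Fock modules.
We know of no earlier mathematical proof that $w$ is invertible for general
$p,q$. Our contributions are such a proof, the construction of $O_{p,q}$, and
the determination of its BV algebra. We treat only the chiral theory at zero
cosmological constant, and we do not study higher homotopy operations.

The paper is organized as follows.

In section 2, we describe the matter and Liouville modules and recall the
additive structure of the cohomology. We then determine which products the
fusion rules allow.

In section 3, we develop a calculus for these products. They are commutative and
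associative up to nonzero scalars, and they satisfy Poincar\'e duality. The
section ends with our one explicit computation of a product.

The main result of section 4 is Theorem \ref{nonzero}, which says that no
allowed product vanishes. We never write down the class $w$. Instead we multiply
the tachyon that should be $w^{-1}$ by the two tachyons attached to the
Liouville screening currents. The result is nonzero because the norms of certain
singular vectors vanish only to first order. By duality it pairs nontrivially
with $w$, and this forces $w$ to be invertible.

In section 5, we use the cohomology classes themselves to normalize the
intertwining operators. The main results are Theorem \ref{cqoa}, which says that
the normalized operators form a CQOA, and Theorem \ref{bv}, which gives its BV
algebra.

\section{Minimal Matter and the Liouville Field}

Fix coprime integers $p,q\geq2$, and put
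\[
\kappa=1-\frac{6(p-q)^2}{pq},\qquad h(\mu)=\frac{\mu^2-(p-q)^2}{4pq}.
\]

{\it Notations: We index modes by weight, so that $A_n$ lowers weights by $n$.
Our $b_0$ is the operator $b(1)$ of \cite{LZ}. The subalgebras of the Virasoro
algebra spanned by the $L_n$ with $n>0$, $n<0$, $n\geq0$ are denoted $Vir_+$,
$Vir_-$, $Vir_{\geq0}$. We write $M(h)$, $L(h)$ for the Verma and irreducible
modules of central charge $\kappa$, $N'$ for the contragredient of a module $N$,
and $\dagger$ for the anti-involution $L_n\mapsto L_{-n}$. We often omit tensor
signs between vectors.}

\subsection{The matter modules}

The irreducible modules of the minimal model are
\[
L_{r,s}=L(h(pr-qs))\cong L_{q-r,p-s},\qquad 0<r<q,\quad 0<s<p,
\]
and $L_{1,1}$ is its vertex operator algebra. We use two known results.

(M1) (Wang \cite{Wa}) The fusion product of $L_{r,s}$ and $L_{r',s'}$ is the sum
of the $L_{\rho,\sigma}$ with $r+r'+\rho$ and $s+s'+\sigma$ odd and
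\begin{align*}
|r-r'|&<\rho\leq\min(r+r'-1,\ 2q-1-r-r'),\\
|s-s'|&<\sigma\leq\min(s+s'-1,\ 2p-1-s-s').
\end{align*}
In particular $E=L_{q-1,1}$ is invertible, and it takes $L_{r,s}$ to
$L_{q-r,s}\cong L_{r,p-s}$.

(M2) (Huang \cite{H1}\cite{H2}) Matrix elements of products of two intertwining
operators converge absolutely for $|z_1|>|z_2|>0$, and those of iterates
converge absolutely for $|z_2|>|z_1-z_2|>0$. They continue analytically along
all paths on which $z_1z_2(z_1-z_2)\neq0$. Fix the four external modules. Near
the real points $z_1>z_2>z_1-z_2>0$, products and iterates span the same space.
The products of basis intertwining operators through irreducible intermediate
modules form a basis of this space, and so do the iterates.

\subsection{The Liouville modules}

Let $J(z)=\sum J_nz^{-n-1}$ with $[J_l,J_n]=-2pq\,l\,\delta_{l+n,0}$. Let $F_m$
be the Fock module with highest weight vector $e_m$, where $J_0e_m=me_m$. The
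field
\[
L^F(z)=-\frac{1}{4pq}:\!J(z)J(z)\!:+\frac{p+q}{2pq}\,\partial J(z)
\]
is a Virasoro field of central charge $26-\kappa$. Throughout the paper we write
\[
\mu=\mu(m)=m+p+q,\qquad m^*=-m-2p-2q .
\]
Then $e_m$ has weight $1-h(\mu)$, and $F_m'\cong F_{m^*}$. If $\mu<0$, then
$F_m$ is a Verma module over the Virasoro algebra \cite{FF}\cite{IK}. Up to a
scalar there is one intertwining operator $F_n\times F_m\to F_{m+n}$. It
satisfies $[J_l,e_n(z)]=nz^le_n(z)$ and
\begin{equation}\label{vertex}
e_n(z)e_m=z^{-nm/2pq}
\exp\Big(-\frac{n}{2pq}\sum_{l>0}\frac{J_{-l}}{l}z^l\Big)e_{m+n}.
\end{equation}

\subsection{The BRST complex}

Let $\Lambda$ be the ghost Fock space, with $b(z)=\sum b_nz^{-n-2}$,
$c(z)=\sum c_nz^{-n+1}$ and $b_lc_n+c_nb_l=\delta_{l+n,0}$. Its vacuum $\bone$
has ghost number 0 and is killed by $b_n$ for $n\geq-1$ and by $c_n$ for
$n\geq2$.

Let $M$ be a Virasoro module of central charge $\kappa$. We always assume that
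$M$ is a sum of finite dimensional generalized $L_0$-eigenspaces, with weights
in $h+\bZ_{\geq0}$ for some $h$. The differential on
$\Lambda\otimes M\otimes F_m$ is
\[
Q={\rm Res}_z\big(c(z)(L^M(z)+L^F(z))+:\!b(z)c(z)\partial c(z)\!:\big).
\]
We denote its cohomology in ghost number $n$ by $H^n(M,F_m)$. The total Virasoro
operators are $L^C_n=[Q,b_n]$. Hence cocycles of nonzero weight are exact.

Let $\cS$ be the set of integers $m$ for which $\mu(m)$ is divisible by neither
$p$ nor $q$. Each $m\in\cS$ has a unique expression
\begin{equation}\label{coords}
m=ip+jq+kpq,\qquad 0\leq i\leq q-2,\quad 0\leq j\leq p-2,\quad k\in\bZ .
\end{equation}
We write $i(m),j(m),k(m)$ for these coordinates. Let $L[m]$ be the fusion
product of $L_{i+1,j+1}$ with $E^k$.

\begin{thm}\label{additive}{\rm\cite{LZ1}\cite{LZ2}\cite{BMP}}
The space $H^n(L_{r,s},F_m)$ is nonzero iff $m\in\cS$, $L_{r,s}\cong L[m]$, and
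$n=-k(m)$ or $n=1-k(m)$. In these cases it is one dimensional.
\end{thm}

For $m\in\cS$ put
\[
O[m]=L[m]\otimes F_m,\qquad C[m]=\Lambda\otimes O[m].
\]
All weights in $O[m]$ are integers. Choose a nonzero class $u_m$ of ghost number
$-k(m)$ in the cohomology of $C[m]$, with $u_0=1$. These are the
{\it Lian-Zuckerman states}. We always represent classes by cocycles of weight
zero. If $k(m)=-1$, then $u_m$ is a multiple of the {\it tachyon}
$c_1\bone\otimes\Phi\otimes e_m$, where $\Phi$ is the highest weight vector of
$L[m]$.

\begin{dfn}
We call $m_1,\dots,m_l\in\cS$ compatible if $\sum i(m_\alpha)\leq q-2$ and
$\sum j(m_\alpha)\leq p-2$. Their sum then lies in $\cS$, and the coordinates
$i,j,k$ add.
\end{dfn}

\begin{lem}\label{fusion}
(i) Let $m,n,m+n\in\cS$. The multiplicity of $L[m+n]$ in the fusion product of
$L[m]$ and $L[n]$ is 1 if $m,n$ are compatible, and 0 otherwise.\\
(ii) If $l,m,n$ are compatible, then $L[l+m+n]$ occurs exactly once in the
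fusion product of $L[l]$, $L[m]$ and $L[n]$.
\end{lem}
Proof: Since $E$ is invertible, we may assume that $k=0$ for each factor. The
labels $(\rho,\sigma)$ and $(q-\rho,p-\sigma)$ differ in parity, because $p,q$
are not both even. So we may work only with the labels of the parity required by
(M1).

Let $L[m]=L_{r,s}$, $L[n]=L_{r',s'}$ with $r=i(m)+1$, and so on. In the
compatible case, $L[m+n]$ is the top component $L_{r+r'-1,s+s'-1}$. If
$i(m)+i(n)>q-2$, then $m+n\in\cS$ forces $i(m)+i(n)\geq q$. The carry in
(\ref{coords}) contributes a factor $E$ and gives the label $\rho=2q+1-r-r'$,
which (M1) excludes. The same holds for $j$. This proves (i). In (ii), the top
component of the triple product can be reached only through the top component
of the first two factors. $\Box$

\section{The Calculus of Products}

Give $O[m]$ the degree $k(m)$. The {\it total degree} $|A|$ of $A\in C[m]$ is
its ghost number plus $k(m)$, so that $|u_m|=0$. For compatible $m,n$, Lemma
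\ref{fusion} gives a nonzero intertwining operator
\[
I_{m,n}:O[m]\times O[n]\to O[m+n],
\]
unique up to a scalar. It involves only integral powers of $z$. For now we
choose the scalars arbitrarily, except that $I_{0,n}$ is the module action.

Tensoring $I_{m,n}$ with the vertex operators of $\Lambda$, with the usual sign
rule, we get
\[
Y(-,z):C[m]\otimes C[n]\to C[m+n]((z)).
\]
This is an intertwining operator for the vertex superalgebra $C[0]$, which
contains the BRST current. Hence $Q$ is a derivation of $Y$. If $A,B$ are
cocycles of weight zero, every coefficient of $Y(A,z)B$ is a cocycle, and all
but the constant term are exact. The constant term is the Wick product. We
denote its class by $AB$.

\begin{dfn}
A compatible pair $(m,n)$ is called good if $u_mu_n\neq0$.
\end{dfn}
In that case $u_mu_n$ is a nonzero multiple of $u_{m+n}$. Every pair $(0,n)$ is
good.

Following \cite{WZ}, consider the field of $C[0]$ given by
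\[
a(z)=c(z)J(z)+(p+q)\partial c(z)=\sum a_nz^{-n}.
\]
We have $Q(\partial c)=c\,\partial^2c$ and $QJ=\partial(cJ)+(p+q)\partial^2c$.
Thus $Q(cJ)=-(p+q)c\,\partial^2c$, and $a$ is a cocycle. Its zero mode satisfies
\begin{equation}\label{azero}
a_0=\sum_n c_{-n}J_n+(p+q)c_0,\qquad
b_0a_0+a_0b_0=\mu(m)\ \mbox{ on }C[m].
\end{equation}

\begin{lem}\label{alemma}
(i) The classes $u_m,au_m$ form a basis of the cohomology of $C[m]$. We have
$b_0u_m=0$ and $b_0(au_m)=\mu(m)u_m$.\\
(ii) For compatible $m,n$ we have $u_m(au_n)=a(u_mu_n)$.
\end{lem}
Proof: The operator $b_0$ anticommutes with $Q$ in weight zero, so it acts in
the cohomology. It kills $u_m$ by Theorem \ref{additive}. Now (i) follows from
(\ref{azero}), since $\mu(m)\neq0$. For (ii), the commutator formula gives
\[
[a_0,Y(u_m,z)]=\sum_{l\geq1}(-1)^{l-1}z^{-l}\,Y(a_lu_m,z).
\]
Each $a_lu_m$ is a cocycle of nonzero weight, and so it is exact. $\Box$

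\begin{lem}\label{assoc}
(i) For compatible $m,n$ there is a scalar $\beta\neq0$ such that, for
$A\in C[m]$ and $B\in C[n]$,
\[
Y(B,z)A=\beta\,(-1)^{|A||B|}e^{zL^C_{-1}}Y(A,-z)B .
\]
With the same scalar, $u_nu_m=\beta\,u_mu_n$.\\
(ii) For compatible $l,m,n$ there is a scalar $\gamma\neq0$ such that, for
$A\in C[l]$, $B\in C[m]$ and $D\in C[n]$,
\[
Y(A,z_1)Y(B,z_2)D=\gamma\,Y(Y(A,z_1-z_2)B,z_2)D
\]
on matrix elements near the real points $z_1>z_2>z_1-z_2>0$. With the same
scalar, $u_l(u_mu_n)=\gamma\,(u_lu_m)u_n$.
\end{lem}
Proof: The ghost factor satisfies both identities with scalar 1. The Liouville
factor satisfies both up to nonzero scalars. The same is true of the matter
factor: for (i) we use Lemma \ref{fusion}(i), and for (ii) we note that the
space in (M2) is one dimensional by Lemma \ref{fusion}(ii).

Now put $A=u_m$, $B=u_n$ in (i) and take constant terms. The terms containing
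$L^C_{-1}$ are exact, so $u_nu_m=\beta u_mu_n$. In (ii), insert $u_l,u_m,u_n$
and apply a functional which is supported in weight zero, vanishes on
coboundaries, and takes the value 1 on $u_{l+m+n}$. Both series reduce to their
constant terms. These are the coefficients of $u_{l+m+n}$ in $u_l(u_mu_n)$ and
in $(u_lu_m)u_n$. $\Box$

Thus goodness is symmetric, and for compatible $l,m,n$ we have the rule
\begin{equation}\label{rule}
(m,n),\ (l,m+n)\ \mbox{are good}\quad\Longleftrightarrow\quad
(l,m),\ (l+m,n)\ \mbox{are good}.
\end{equation}

The next lemma is a form of Poincar\'e duality (cf. \cite{FGZ}). If $m$ has
coordinates $(i,j,k)$, then $m^*$ has coordinates $(q-2-i,\,p-2-j,\,-2-k)$. So
$m,m^*$ are compatible, and $L[m^*]\cong L[m]$.

\begin{lem}\label{duality}
Every pair $(m,m^*)$ is good.
\end{lem}
Proof: The modules $\Lambda$ and $L[m]$ are self-contragredient. Hence
$C[m^*]\cong C[m]'$ and $C[0^*]\cong C[0]'$. The vacuum of $C[0]$ becomes the
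functional $\phi$ on $C[0^*]$ which takes the coefficient of
$c_{-1}c_0c_1e_{0^*}$. The vectors of weight zero and ghost number 2 in $C[0^*]$
are spanned by $c_{-1}c_1e_{0^*}$ and $c_0c_1J_{-1}e_{0^*}$. Both are cocycles,
since $L^F_1J_{-1}e_{0^*}=0$. Thus $\phi\circ Q=0$, and $Q$ is skew-adjoint in
the graded sense for the pairing
\[
P(A,B)=\phi(Y(A,1)B),\qquad A\in C[m],\quad B\in C[m^*].
\]
By uniqueness, this $Y$ is a nonzero multiple of the operator obtained from the
action of $C[0]$ on $C[m]$ by skew-symmetry and adjunction
\cite[sections 5.4, 5.5]{FHL}. Therefore, up to a nonzero scalar and a sign
depending on ghost number,
\[
P(A,B)=\langle e^{L^C_1}B,\ e^{L^C_1}(-1)^{L^C_0}A\rangle .
\]
It follows that $P$ is a perfect pairing between the finite dimensional
subcomplexes of weights $\leq0$. These carry all the cohomology, so $P$ is
perfect on cohomology. By ghost number, $u_m$ can pair only with $au_{m^*}$.
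Hence $u_m(au_{m^*})\neq0$, and we apply Lemma \ref{alemma}(ii). $\Box$

Finally we compute the action of the ground ring generators on the tachyons
(cf. \cite{KMS}).

\begin{lem}\label{ground}
Let $k(m)=-1$. If $i(m)\leq q-3$, then $(p,m)$ is good. If $j(m)\leq p-3$, then
$(q,m)$ is good.
\end{lem}
Proof: By symmetry we need only prove the first claim. Put $t=p/q$. The highest
weight vector $\Psi$ of $L[p]=L_{2,1}$ has weight $(3t-2)/4$, and $e_p$ has
weight $-(3t+2)/4$. They satisfy
\[
(L^M_{-1})^2\Psi=tL^M_{-2}\Psi,\qquad (L^F_{-1})^2e_p=-tL^F_{-2}e_p .
\]
Let $\xi=\bone\otimes\Psi\otimes e_p$ and $\eta=(L^M_{-1}-L^F_{-1})\xi$. A
direct computation gives
\[
Q(b_{-2}c_1\xi)=c_1(L^M_{-2}+L^F_{-2})\xi+3c_{-1}\xi,\qquad
Q\eta=t\,Q(b_{-2}c_1\xi).
\]
Hence $X=\eta-t\,b_{-2}c_1\xi$ is a cocycle of weight and ghost number zero.

Let $T=c_1\Phi e_m$ and $\tilde T=c_1\tilde\Phi e_{m+p}$ be the tachyons of
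$C[m]$ and $C[m+p]$. The coefficient of $\tilde\Phi e_{m+p}$ in
$I_{p,m}(\Psi e_p,z)\Phi e_m$ has the form $g\,z^{\alpha_M}z^{\alpha_F}$, where
the two powers come from the matter and Liouville factors. Here $g\neq0$,
because an intertwining operator among irreducible Virasoro modules is
determined by its matrix element among highest weight vectors. By
(\ref{vertex}) we have $\alpha_F=-m/2q$, and by counting weights
$\alpha_M+\alpha_F=1$.

The vector $\tilde T$ spans the subspace of $C[m+p]$ of weight zero and ghost
number 1. The constant term of $Y(\eta,z)T$ is $g(\alpha_M-\alpha_F)\tilde T$,
and that of $Y(b_{-2}c_1\xi,z)T$ is $-g\tilde T$. Therefore
\[
XT=g\,(1-2\alpha_F+t)\,\tilde T=g\,\frac{\mu(m)}{q}\,\tilde T\neq0 .
\qquad\Box
\]

\section{Screening Operators and Invertibility}

The integers $-2p$ and $-2q$ have coordinates $(q-2,0,-1)$ and $(0,p-2,-1)$, and
$L[-2p]=L[-2q]=L_{1,1}$. The corresponding tachyons are $c(z)e_{-2p}(z)$ and
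$c(z)e_{-2q}(z)$. In this section we study multiplication by these two classes.

\subsection{Verma modules}

We need an explicit form of Feigin's relation \cite{Fe} between Verma modules of
central charges $\kappa$ and $26-\kappa$. Let $\sigma$ be the anti-automorphism
of $U(Vir_-)$ with $\sigma(L_{-n})=-L_{-n}$.

\begin{lem}\label{feigin}
Let $\mu(m)<0$ and $h=h(\mu(m))$.\\
(i) The map $\xi\mapsto c_1\xi e_m$ identifies the space of singular vectors of
weight $h$ in $M$ with $H^1(M,F_m)$.\\
(ii) $H^*(M(\tilde h)',F_m)=0$ for $\tilde h\neq h$.\\
(iii) If $D\in U(Vir_-)$ and $c_1\xi\otimes De_m$ is a cocycle, then its class
corresponds under (i) to $\sigma(D)\xi$.
\end{lem}
Proof: Let $C=\Lambda\otimes M\otimes F_m$. Let $C_+$ be the subspace obtained
by applying monomials in $c_0,c_{-1},c_{-2},\dots$ to
$c_1\bone\otimes M\otimes e_m$. It is a subcomplex. With its degree shifted by
one, it is the Chevalley-Eilenberg complex of $Vir_{\geq0}$ with coefficients in
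$M\otimes\bC_{-h}$.

Let $U$ be the enveloping algebra of the differential graded Lie algebra spanned
by $b_{-n}$ and $L^C_{-n}=[Q,b_{-n}]$, $n\geq1$. This Lie algebra is acyclic, so
$H^*(U)=\bC$. Since $F_m$ is a Verma module, the PBW theorem shows that
$U\otimes C_+\to C$ is an isomorphism of complexes. Thus the inclusion of $C_+$,
and the projection $\pi:C\to C_+$ defined by the augmentation of $U$, induce
inverse isomorphisms in cohomology. This gives (i). It also gives (ii) by
Shapiro's lemma, because $M(\tilde h)'$ is coinduced from $\bC L_0$ as a
$Vir_{\geq0}$-module.

For (iii), apply the ghost Virasoro operator of index $-n<0$ to $c_1\bone$. The
result has ghost number 1 and weight greater than $-1$, so it lies in
$\sum_{l\geq1}b_{-l}\Lambda$. Since $\pi$ kills the images of the $b_{-l}$ and
of $L^C_{-n}$, we get
\[
\pi(c_1\xi\otimes L^F_{-n}f)=-\pi(c_1L^M_{-n}\xi\otimes f)
\]
for all $\xi\in M$, $f\in F_m$. Now iterate. $\Box$

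Fix $L=L_{r,s}$, with highest weight $h_0$. We recall the structure of $M(h_0)$
\cite{FF}\cite{IK}. Its singular vectors have distinct weights $h_0$ and
$h_d^{\pm}$, $d\geq1$. We call $d$ the {\it depth}, and give $h_0$ depth zero.
The weights of depth $d$ are the numbers $h(\mu(m))$ with $L[m]\cong L$ and
$k(m)=-1-d$. For $d\geq1$ put
\[
Z_d=M(h_d^+)+M(h_d^-)\subset M(h_0),\qquad P_d=M(h_d^+)\oplus M(h_d^-),
\]
and put $Z_0=L$, $P_0=M(h_0)$. The maximal submodule of a Verma module of depth
$d$ is $Z_{d+1}$. Hence there are exact sequences
\begin{equation}\label{bgg}
0\to Z_{d+1}\to P_d\to Z_d\to0,\qquad d\geq0 .
\end{equation}

Let $\hat M$ be the Verma module over $\bC[\epsilon]/(\epsilon^2)$ with central
charge $\kappa$ and highest weight $h+\epsilon$. Let $\hat v$ be its generator,
and $v$ its image in $M(h)=\hat M/\epsilon\hat M$.

\begin{lem}\label{norm}
Let $h$ have depth $d$ and let $\tilde h$ have depth $d+1$. Let
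$G\in U(Vir_-)$ be such that $Gv$ is a nonzero singular vector of weight
$\tilde h$. Then $G^\dagger G\hat v=\epsilon B\hat v$ with $B\neq0$.
\end{lem}
Proof: Let $M_{(1)}\supset M_{(2)}\supset\cdots$ be the Jantzen filtration of
$M(h)$ for the deformation of the highest weight. Then $M_{(1)}=Z_{d+1}$. The
derivative of the Shapovalov form is a contravariant form on $M_{(1)}$ with
radical $M_{(2)}$, and $B$ is the norm of $Gv$ for this form. By contravariance,
$Gv$ is orthogonal to the other Verma module of depth $d+1$. So if $B=0$, then
$Gv\in M_{(2)}$.

Write $h=h(\mu)$ and $\tilde h=h(\tilde\mu)$. The Kac determinant formula gives
\[
\sum_{n\geq1}{\rm ch}\,M_{(n)}=
\sum_{\rho,\nu\geq1,\ p\rho-q\nu=\pm\mu}{\rm ch}\,M(h(p\rho+q\nu)).
\]
If $B=0$, then $L(\tilde h)$ occurs at least twice on the left. Each Verma
module on the right is a proper submodule of $M(h)$. It therefore has
$L(\tilde h)$ as a composition factor only if $p\rho+q\nu=|\tilde\mu|$, and then
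only once. In that case $2p\rho=|\tilde\mu|\pm\mu$. The two signs cannot both
occur, because $p$ does not divide $\mu$. So $L(\tilde h)$ occurs at most once
on the right. $\Box$

The numbers $B$ are the logarithmic norms that appear in Zamolodchikov's higher
equations of motion \cite{Z}.

\begin{pro}\label{screen}
Let $m\in\cS$ with $\mu(m)<0$. If $i(m)=0$, then $(-2p,m)$ is good. If
$j(m)=0$, then $(-2q,m)$ is good.
\end{pro}
Proof: By symmetry we treat the first case. Put $L=L[m]\cong L[m-2p]$,
$F=F_m$ and $\tilde F=F_{m-2p}$. Both $F$ and $\tilde F$ are Verma modules. Let
$d=-1-k(m)\geq0$. Then $h=h(\mu(m))$ has depth $d$, and
$\tilde h=h(\mu(m)-2p)$ has depth $d+1$. The class $u_m$ lies in
$H^{d+1}(L,F)$.

Step 1: Since $q$ divides $m$, the operator $e_{-2p}(z)=\sum S_nz^{-n-1}$ from
$F$ to $\tilde F$ has integral modes. It is primary of weight one, so $S=S_0$
commutes with the Virasoro algebra. By (\ref{vertex}) we have $Se_m\neq0$,
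because $m/q$ is a negative integer. From $[J_n,S]=-2pS_n$ we get
\[
Sa_0-a_0S=2p\sum_nc_{-n}S_n .
\]
The sum on the right is the constant term of $c(z)e_{-2p}(z)$. Also the class
$Su_m$ is zero, since $H^{d+1}(L,\tilde F)=0$. Therefore $u_{-2p}u_m$ is a
nonzero scalar times $S(au_m)$. As $au_m$ spans $H^{d+2}(L,F)$, it is enough to
prove that
\begin{equation}\label{Smap}
S:H^{d+2}(L,F)\to H^{d+2}(L,\tilde F)\quad\mbox{is nonzero.}
\end{equation}

Step 2: The map $S:H^*(M,F)\to H^*(M,\tilde F)$ is defined for every $M$, and it
commutes with connecting homomorphisms. Take contragredients in (\ref{bgg}). For
$e<d$, the module $P_e'$ has no cohomology with either $F$ or $\tilde F$, by
Lemma \ref{feigin}(ii). Since $Z_0'\cong L$, the connecting homomorphisms
identify the map in (\ref{Smap}) with
\[
S:H^2(K,F)\to H^2(K,\tilde F),\qquad K=Z_d' .
\]

Step 3: The quotient map $Z_d\to L(h)$ gives an embedding $L(h)\subset K$. Let
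$\iota:M(h)\to K$ be the resulting map, normalized so that
$\langle\iota(v),v\rangle=1$, where the second $v$ is viewed in $Z_d$. Push out
the extension $0\to\epsilon\hat M\to\hat M\to M(h)\to0$ along $\iota$, using
$\epsilon\hat M\cong M(h)$. We obtain an exact sequence
\[
0\to K\to N\to M(h)\to0 .
\]
Let $\delta$ be its connecting homomorphism. By Lemma \ref{feigin}(i), $v$
defines a class in $H^1(M(h),F)$.

Write $Se_m=De_{m-2p}$ with $0\neq D\in U(Vir_-)$, and put $G=\sigma(D)$. By
Lemma \ref{feigin}(iii), $S$ takes the class $v$ to the class $Gv$, which is a
nonzero singular vector of weight $\tilde h$. Thus $S\delta(v)=\delta(Gv)$. It
remains to show that $\delta(Gv)\neq0$. This means that $Gv$ does not lift to a
singular vector of $N$.

Step 4: Suppose that $G\hat v-\zeta$ is such a lift, with $\zeta\in K$. Applying
$G^\dagger$, we get $G^\dagger\zeta=B\iota(v)$. Hence
\[
\langle\zeta,Gv\rangle=B,
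\]
which is nonzero by Lemma \ref{norm}. If $d=0$ this is absurd, since $Gv=0$ in
$Z_0=L$.

If $d\geq1$, let $\bar v$ generate the other Verma module of depth $d$. Since
$Gv\in Z_{d+1}$, we have $Gv=\bar G\bar v$ in $Z_d$ for some
$\bar G\in U(Vir_-)$ of positive degree. Then
$\bar G^\dagger\zeta=\bar G^\dagger G\hat v$. The right hand side comes from
$\epsilon\hat M$, so it lies in $L(h)\subset K$. But every element of
$L(h)\subset K$ vanishes on $\bar v$. Thus
$\langle\zeta,Gv\rangle=\langle\bar G^\dagger\zeta,\bar v\rangle=0$, a
contradiction. $\Box$

\subsection{The nonvanishing theorem}

\begin{thm}\label{nonzero}
For every compatible pair $m,n$, the product $u_mu_n$ is a nonzero multiple of
$u_{m+n}$.
\end{thm}
Proof: We first show that $(pq,-pq)$ is good. We have $\mu(-pq)=p+q-pq<0$. By
Proposition \ref{screen} and Lemma \ref{duality}, the pairs
\[
(-pq,\,-2p),\qquad(-pq-2p,\,-2q),\qquad(pq,\,-pq-2p-2q)
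\]
are good. Rule (\ref{rule}) for the triple $(pq,\,-pq-2p,\,-2q)$ shows that
$(pq,\,-pq-2p)$ is good. The same rule for $(pq,\,-pq,\,-2p)$ then shows that
$(pq,-pq)$ is good.

For any $m\in\cS$, the triple $(\mp pq,\pm pq,m)$ now shows that $(\pm pq,m)$ is
good. If $(p,m)$ is good, the triple $(p,m,\pm pq)$ then shows that
$(p,m\pm pq)$ is good. So by Lemma \ref{ground} every compatible pair $(p,m)$ is
good, and likewise every compatible pair $(q,m)$.

Finally we use induction on $i(m)+j(m)+|k(m)|$. If $m\neq0$, write $m=l+m'$ with
$l\in\{p,q,pq,-pq\}$, where $l,m'$ are compatible and this sum is smaller for
$m'$. The pairs $(m',n)$ and $(l,m'+n)$ are good. By (\ref{rule}), so is
$(m,n)$. $\Box$

\section{The Batalin-Vilkovisky Algebra}

Put
\[
O_{p,q}=\bigoplus_{m\in\cS}L[m]\otimes F_m .
\]
Each degree contains only finitely many summands, so this is a bounded graded
space in the sense of \cite{LZ}. By Theorem \ref{nonzero}, there is a unique
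normalization of the operators $I_{m,n}$ for which
\begin{equation}\label{normal}
u_mu_n=u_{m+n}\qquad\mbox{for all compatible }m,n .
\end{equation}
It leaves $I_{0,n}$ unchanged. Define $I(-,z)$ on $O_{p,q}$ to be $I_{m,n}$ on
compatible pairs of summands, and zero on the other pairs.

\begin{thm}\label{cqoa}
The operators $I(A,z)$, $A\in O_{p,q}$, form a conformal CQOA of central charge
26. Equivalently, they make $O_{p,q}$ a conformal vertex superalgebra.
\end{thm}
Proof: By (\ref{normal}), all the scalars $\beta,\gamma$ in Lemma \ref{assoc}
are equal to 1. Restricting to the ghost vacuum, we see that $I$ is graded
skew-symmetric, and that its products agree with its iterates. For a triple of
summands which is not compatible, all products and iterates vanish. The vacuum,
translation and Virasoro axioms hold because $I$ is skew-symmetric and is made
of intertwining operators extending the action of $O[0]$. It remains to prove
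commutativity.

Let $f(z_1,z_2)$ be a homogeneous matrix element of $I(A,z_1)I(B,z_2)D$. Up to
an integral power of $z_1$, it is a function of $\lambda=z_2/z_1$. By (M2) it
continues analytically along all paths in $\bC\setminus\{0,1\}$. It is given by
the product series for $0<|\lambda|<1$, and by the iterate series for
${\rm Re}\,\lambda>1/2$, $\lambda\neq1$. Both series have integral exponents
which are bounded below. Loops in these two regions generate the fundamental
group, so $f$ is single valued. It is meromorphic at $\lambda=0$ and
$\lambda=1$.

By skew-symmetry and Taylor's formula,
\[
I(I(A,z_1-z_2)B,z_2)D=(-1)^{|A||B|}I(I(B,z_2-z_1)A,z_1)D
\]
for small $z_1-z_2$. Hence for $|z_2|>|z_1|$ the function $f$ is given by the
matrix element of $(-1)^{|A||B|}I(B,z_2)I(A,z_1)D$. In particular $f$ is
meromorphic at $\lambda=\infty$, and so it is rational. The order of its pole
along $z_1=z_2$ is at most that of $I(A,z)B$. Thus $I(A,z)$ and $I(B,z)$ commute
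in the sense of \cite{LZ}.

So $O_{p,q}$ is a vertex superalgebra, and its fields are closed under all the
circle products. $\Box$

We identify fields with states. The BRST complex of $O_{p,q}$ is then
$\bigoplus C[m]$, graded by total degree. By \cite{LZ}, its cohomology is a BV
algebra under the Wick product, with BV operator $\Delta=b_0$. Put
\[
x=u_p,\qquad y=u_q,\qquad w=u_{pq},
\]
with the convention that $x=0$ if $q=2$, and $y=0$ if $p=2$.

\begin{thm}\label{bv}
Let $R$ and $\cE$ be as in (\ref{main}) and (\ref{euler}). Then
\[
H^0(O_{p,q})=R,\qquad H^1(O_{p,q})=Ra,
\]
where $Ra$ is a free $R$-module, and all other cohomology groups vanish. For
$f\in R$,
\[
\Delta f=0,\qquad \Delta(fa)=\cE f+(p+q)f .
\]
\end{thm}
Proof: By (\ref{normal}), $u_{-pq}$ is the inverse of $w$, and
$u_m=x^iy^jw^k$ when $m$ has coordinates $(i,j,k)$. Products of pairs which are
not compatible are zero, so $x^{q-1}=y^{p-1}=0$. By Lemma \ref{alemma}(i), the
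$u_m$ and $au_m$ form a basis of the cohomology, and
$\Delta(au_m)=(m+p+q)u_m$. Since $\cE u_m=mu_m$, the theorem follows. $\Box$

The formula for $\Delta(fa)$ is the divergence of the vector field $f\cE$ with
respect to $dx\,dy\,dw/w$. It follows that the Lie algebra $H^1(O_{p,q})$ is
isomorphic to the Lie algebra $R\,\cE$ of derivations of $R$. In particular, the
classes $w^na$ span a Witt algebra.

The theorem also gives closed formulas for the states of positive ghost number.
Let $\tau$ be the constant term of the tachyon field representing $w^{-1}$. Then
the Lian-Zuckerman states of ghost number $d+1$ are represented, up to nonzero
scalars, by the vectors $\tau^dT$, where $T$ runs over the $(p-1)(q-1)$
tachyons.

Consider, as an example, pure gravity, where $(p,q)=(3,2)$ and the matter module
is trivial. Here $\tau$ is the constant term of $c(z)e_{-6}(z)$. We conclude
that for every $d\geq0$ the cocycles
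\[
\tau^d\,c_1e_{-6},\qquad \tau^d\,c_1e_{-4}
\]
are not exact. For them $h(\mu)=(3d^2\pm d)/2$. Through the complex $C_+$ of
Lemma \ref{feigin}, they correspond for $d\geq1$ to the two classes found by
Goncharova \cite{G} in $H^d(Vir_+,\bC)$. Thus her two pentagonal series are the
orbits of two tachyons under a single Wick multiplication.

\begin{thebibliography}{99}
\small

\bibitem{AB} O. Alekseev and M. Bershtein, The ring of physical states in the
$M(2,3)$ minimal Liouville gravity, Theor. Math. Phys. 164 (2010).

\bibitem{BMP} P. Bouwknegt, J. McCarthy and K. Pilch, BRST analysis of physical
states for 2D gravity coupled to $c\leq1$ matter, Commun. Math. Phys. 145 (1992)
541--560.

\bibitem{Fe} B. L. Feigin, The semi-infinite homology of Kac-Moody and Virasoro
Lie algebras, Russian Math. Surveys 39 (1984) 155--156.

\bibitem{FF} B. L. Feigin and D. B. Fuchs, Representations of the Virasoro
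algebra, in {\it Representation of Lie Groups and Related Topics}, Gordon and
Breach, 1990, 465--554.

\bibitem{FGZ} I. B. Frenkel, H. Garland and G. J. Zuckerman, Semi-infinite
cohomology and string theory, Proc. Nat. Acad. Sci. USA 83 (1986) 8442--8446.

\bibitem{FHL} I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104
(1993), no. 494.

\bibitem{G} L. V. Goncharova, Cohomology of Lie algebras of formal vector fields
on the line, Funct. Anal. Appl. 7 (1973) 91--97.

\bibitem{GJJ} S. Govindarajan, T. Jayaraman and V. John, Chiral rings and
physical states in $c<1$ string theory, Nucl. Phys. B402 (1993) 118--136.

\bibitem{H1} Y.-Z. Huang, Virasoro vertex operator algebras, the
(nonmeromorphic) operator product expansion and the tensor product theory,
J. Algebra 182 (1996) 201--234.

\bibitem{H2} Y.-Z. Huang, Differential equations and intertwining operators,
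Commun. Contemp. Math. 7 (2005) 375--400.

\bibitem{IK} K. Iohara and Y. Koga, {\it Representation Theory of the Virasoro
Algebra}, Springer, 2011.

\bibitem{KS} H. Kanno and M. H. Sarmadi, BRST cohomology ring in 2D gravity
coupled to minimal models, Int. J. Mod. Phys. A9 (1994).

\bibitem{KMS} D. Kutasov, E. Martinec and N. Seiberg, Ground rings and their
modules in 2D gravity with $c\leq1$ matter, Phys. Lett. B276 (1992) 437--444.

\bibitem{LZ1} B. H. Lian and G. J. Zuckerman, New selection rules and physical
states in 2D gravity: conformal gauge, Phys. Lett. B254 (1991) 417--423.

\bibitem{LZ2} B. H. Lian and G. J. Zuckerman, Semi-infinite homology and 2D
gravity I, Commun. Math. Phys. 145 (1992) 561--593.

\bibitem{LZ3} B. H. Lian and G. J. Zuckerman, New perspectives on the
BRST-algebraic structure of string theory, Commun. Math. Phys. 154 (1993)
613--646.

\bibitem{LZ} B. H. Lian and G. J. Zuckerman, Commutative quantum operator
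algebras, J. Pure Appl. Algebra 100 (1995) 117--139.

\bibitem{SS} N. Seiberg and D. Shih, Branes, rings and matrix models in minimal
(super)string theory, JHEP 02 (2004) 021.

\bibitem{Wa} W. Wang, Rationality of Virasoro vertex operator algebras,
Internat. Math. Res. Notices (1993) 197--211.

\bibitem{W} E. Witten, Ground ring of two dimensional string theory, Nucl. Phys.
B373 (1992) 187--213.

\bibitem{WZ} E. Witten and B. Zwiebach, Algebraic structures and differential
geometry in 2D string theory, Nucl. Phys. B377 (1992) 55--112.

\bibitem{Z} Al. Zamolodchikov, Higher equations of motion in Liouville field
theory, Int. J. Mod. Phys. A19, suppl. 2 (2004) 510--523.

\end{thebibliography}

\end{document}
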